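\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Gaussification from arbitrary initial states]{Gaussification of fermions from arbitrary initial states}
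\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-interacting fermions are expected to relax locally to a Gaussian
state, provided that their wave packets spread. The theorems of Lanford
and Robinson, and their successors, establish this for initial states
whose correlations of every order decay in space.

We prove that no hypothesis on the initial state is needed, if mixtures
of Gaussian states are allowed. At most times and in most places, every
state agrees with such a mixture up to $O(\delta^{1/5})$, where $\delta$
is the mean inverse participation ratio of the one-particle propagator.
Neither the state nor the dynamics is assumed to have any symmetry, and
the bound is uniform in the size of the system. For weakly interacting
lattice fermions with a non-resonant dispersion relation, we deduce that
every eigenstate is close to a mixture of generalized Gibbs ensembles in
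most places, and that the momentum distribution of every state is frozen
up to times $|\lambda|^{-1-c}$, where $\lambda$ is the coupling constant
and $c>0$.
\end{abstract}

\maketitle

\section{Introduction}

A system of free fermions has one conserved quantity for each of its
modes, so it cannot thermalize in the usual sense. It is nevertheless
expected to forget most of its initial condition. After some time, the
local correlation functions should be given in terms of the two-point
function by Wick's rule. This phenomenon is called Gaussification, and
it underlies the description of free systems by generalized Gibbs
ensembles \cite{RDYO}.

The rigorous theory goes back to Lanford and Robinson \cite{LR} and to
Haag, Kadison and Kastler \cite{HKK}. Gluza, Krumnow, Friesdorf, Gogolin
and Eisert \cite{GKFGE} obtained a quantitative theorem on the lattice,
assuming that wave packets spread and that the initial correlations
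decay exponentially; see also \cite{GEF,MS}. The mechanism in these
works is that of the central limit theorem. The field at a given point
and a late time is a sum of many distant initial fields, and these are
assumed to be nearly independent.

Such an assumption is not available in some of the situations of
greatest interest. One of them is the generalized eigenstate
thermalization hypothesis \cite{CCR}, which is known for the basis of
Slater determinants \cite{IM}. Free Hamiltonians can have very large
eigenspaces, and an arbitrary vector in such a space need not have
decaying correlations (cf. \cite{RSTTV}). Another is a weakly
interacting gas which has evolved for a long time. Erd\H{o}s, Salmhofer
and Yau \cite{ESY} derive the quantum Boltzmann equation from the
assumption that a restricted form of Wick's rule persists for such a
gas.

In this paper we prove Gaussification for arbitrary states. In place of
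independence we use the anticommutation relations, which prevent a state
from violating Wick's rule in many mutually delocalized bases at once.
Since the estimate holds for all states, it may be restarted at any
moment. It therefore applies to eigenstates, and to weak interactions at
arbitrarily late times.

\subsection{Background}

Consider $N$ fermionic modes with annihilation operators $a_x$, and put
$n=2N$. We list the Majorana operators $a_x+a_x^*$ and $i(a_x^*-a_x)$ as
$\gamma_1,\dots,\gamma_n$. For $f\in\R^n$ let
$\gamma(f)=\sum_j f_j\gamma_j$. These operators are self-adjoint, and
$$
\{\gamma(f),\gamma(g)\}=2\ip fg,\qquad \|\gamma(f)\|=|f|,
$$
where $\{Y,Z\}=YZ+ZY$. An operator is called even (odd) if it is a
linear combination of products of an even (odd) number of the
$\gamma_j$. As is customary, all states are assumed to vanish on odd
operators.

The covariance matrix $\Gamma_\omega$ of a state $\omega$ is defined by
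$$
\omega(\gamma(f)\gamma(g))=\ip fg+i\ip f{\Gamma_\omega g}.
$$
It is real and antisymmetric, and $\|\Gamma_\omega\|\le1$. The state is
\emph{Gaussian} if it obeys Wick's rule: for all even $k$,
\begin{equation}\label{wick}
\omega\Big(\prod_{j=1}^k\gamma(f_j)\Big)
=\sum_{b=2}^k(-1)^b\,\omega(\gamma(f_1)\gamma(f_b))\,
\omega\Big(\prod_{j\ne1,b}\gamma(f_j)\Big).
\end{equation}
Products are always taken in increasing order of the index. For every
state $\omega$ there is a unique Gaussian state $G(\omega)$ with the
same covariance matrix \cite{A}. We denote by $\cG$ the set of mixtures
of Gaussian states.

By a \emph{free evolution} we mean any measurable family of orthogonal
$n\times n$ matrices $O_t$. It acts on states by
$$
\omega_t(\gamma(f_1)\cdots\gamma(f_k))
=\omega(\gamma(O_tf_1)\cdots\gamma(O_tf_k)),
$$
and it preserves $\cG$. Every quadratic Hamiltonian, possibly disordered
or time dependent, generates a free evolution. Let $t$ be a random time
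with any distribution, let $t'$ be an independent copy, and put
\begin{equation}\label{delta}
\delta=\E\,\frac1n\sum_{j,k=1}^n\big(O_{t'}^TO_t\big)_{jk}^4\in(0,1].
\end{equation}
This is the mean inverse participation ratio of the propagator. For the
Hamiltonian $\sum h_{xy}a_x^*a_y$ the entries of $O_{t'}^TO_t$ are, up
to sign, the real and imaginary parts of those of $e^{-i(t-t')h}$. In
this case
\begin{equation}\label{deltaU}
\delta\le\E\,\frac1N\sum_{x,y}\big|e^{-i(t-t')h}(x,y)\big|^4 .
\end{equation}

The system is observed through a \emph{window}, that is, a set
$X\subset\{1,\dots,n\}$ with $r\ge2$ elements. We write $\|\phi\|_X$ for
the norm of a linear functional $\phi$ restricted to the algebra
generated by the $\gamma_j$, $j\in X$, and $\dist_X$ for the associated
distance. We take $X$ at random, independently of $t$, and we only ask
that
\begin{equation}\label{even}
\Prob(j\in X)\le K/n\qquad\text{for all }j.
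\end{equation}
For instance, $X$ may consist of the modes in a uniformly chosen cube of
a discrete torus, in which case $K=r$.

\subsection{Results}

Our main theorem says that any initial state may be replaced by a
mixture of Gaussian states, at the price of a small error at most times
and in most windows.

\begin{thm}\label{main}
Consider any free evolution, a random time $t$, and an independent
random window $X$ satisfying \eqref{even}. For every state $\omega$
there is $\sigma\in\cG$ such that
$$
\E\,\|\omega_t-\sigma_t\|_X\le C\delta^{1/5},
$$
where $C$ depends only on $r$ and $K$.
\end{thm}

\begin{remark}
The state $(|0000\rangle+|1111\rangle)/\sqrt2$ of four modes is pure and
not Gaussian, hence not in $\cG$. A product of such states shows that
some spreading is necessary. It also shows that the average over $t$
cannot be dropped, since at one given time $\omega_t$ is arbitrary.
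Mixtures are needed as well, as one sees from the average of the empty
and the full state. In the Appendix we show that a bound on the
four-point function alone allows us to take $\sigma=G(\omega)$. We do
not expect the exponent $1/5$ to be optimal.
\end{remark}

In a system without symmetries, it is thus enough that the one-particle
eigenfunctions be delocalized.

\begin{coro}\label{deloc}
Let $h$ be a Hermitian $N\times N$ matrix with eigenvalues $E_j$ and
orthonormal eigenvectors $\psi_j$. Suppose that $E_i+E_j=E_k+E_l$ only
if $\{i,j\}=\{k,l\}$. If $t$ is uniform in $[0,T]$, then for every state
$\omega$ evolving under $\sum h_{xy}a_x^*a_y$,
$$
\limsup_{T\to\infty}\E\dist_X(\omega_t,\cG)
\le C\Big(\frac1N\sum_{j}\|\psi_j\|_4^4\Big)^{1/5}.
$$
\end{coro}

We turn to interacting systems. Let $\Lambda=(\Z/L\Z)^d$ and $N=L^d$.
For $k\in(\frac{2\pi}L\Z/2\pi\Z)^d$ put
$\hat a_k=N^{-1/2}\sum_x e^{-ik\cdot x}a_x$. Consider
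$$
H=\sum_k\varepsilon(k)\,\hat a_k^*\hat a_k+\lambda\sum_{x\in\Lambda}V_x ,
\qquad|\lambda|\le1 .
$$
Here $V_x$ is any even self-adjoint operator of norm at most $1$ which
is supported within a fixed distance $R_0$ of $x$, and $\varepsilon$ is
a real trigonometric polynomial. We call $\varepsilon$
\emph{non-resonant} if its frequencies generate $\Z^d$, and if there is
no $p\in\R^d$ for which $\varepsilon(k)+\varepsilon(p-k)$ is constant in
$k\in\R^d$. An example is $\sum_j(\cos k_j+b\cos2k_j)$ with $b\ne0$. The
second condition excludes condensates of pairs which never dephase, and
it fails for $b=0$.

A \emph{generalized Gibbs ensemble} is a Gaussian state with
\begin{equation}\label{gge}
\omega(a_xa_y)=0,\qquad
\omega(a_x^*a_y)=\frac1N\sum_k\rho(k)e^{ik\cdot(y-x)},\qquad 0\le\rho\le1 .
\end{equation}
Let $\cE$ be the set of mixtures of such states. Let $B_x$ be the window
formed by the modes in the cube $x+[0,\ell)^d$, where $\ell\le L$.

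\begin{thm}\label{torus}
Let $\varepsilon$ be non-resonant. There are
$c=c(d,\varepsilon)\in(0,1)$ and $C=C(d,\varepsilon,\ell,R_0)$ such
that, for every state $\omega$ evolving under $H$ and every $T>0$,
$$
\frac1T\int_0^T\frac1N\sum_{x\in\Lambda}\dist_{B_x}(\omega_t,\cE)\,dt
\le C\big(T^{-c}+L^{-c}+|\lambda|^c\big).
$$
In particular, every eigenstate $\omega$ of $H$ satisfies
$$
\frac1N\sum_{x\in\Lambda}\dist_{B_x}(\omega,\cE)
\le C\big(L^{-c}+|\lambda|^c\big).
$$
\end{thm}

It is trivial that the momentum distribution does not move in times
$o(|\lambda|^{-1})$. The theorem improves this by a power, for all
initial states.

\begin{coro}\label{frozen}
Let $\varepsilon$ be non-resonant, let $g$ be a real trigonometric
polynomial, and put $N_g=\sum_kg(k)\hat a_k^*\hat a_k$. If
$L\ge|\lambda|^{-1}$ and $0<T\le|\lambda|^{-1-c/2}$, then every state
satisfies
$$
\frac1N\big|\omega_T(N_g)-\omega(N_g)\big|
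\le C(d,\varepsilon,g,R_0)\,|\lambda|^{c/2}.
$$
\end{coro}

\begin{remark}
The expected lifetime of the momentum distribution is at least the
kinetic time $\lambda^{-2}$, which we do not reach. Likewise, Theorem
\ref{torus} holds at all times, but its error term is too large to
justify the Boltzmann equation along the lines of \cite{ESY}.
\end{remark}

The proof combines two devices. In Section \ref{sec:approx} we reduce
correlations by conditioning on a few random measurements. This idea
comes from \cite{M,BRS}, and Brand\~ao and Harrow \cite{BH} used it to
approximate states of quantum spins by product states. Our measurements
do not commute, so their effect on the state has to be controlled. In
Section \ref{sec:proof} we bound $Y^*Y$ by $\{Y^*,Y\}$ for odd operators
$Y$, which cancels the terms of top degree. For cubic $Y$ this is a
classical device in the theory of reduced density matrices, and it was
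used recently in \cite{C,HO}. Theorem \ref{main} may also be compared
with the fermionic de Finetti theorem of \cite{KZE}, which assumes
permutation symmetry.

\section{Approximating the initial state}\label{sec:approx}

We write $f\ll g$ for $f\le Cg$. Except in Section \ref{sec:torus}, the
implied constants depend only on $r$ and $K$.

\subsection{Overlaps of windows}

Let $e=(e_1,\dots,e_r)$ be the columns of $O_t$ with index in $X$. This
is a random orthonormal system in $\R^n$, and we denote by $P$ the
projection onto its span. For $S\subset\{1,\dots,r\}$ put
$$
\gamma_S=\prod_{a\in S}\gamma(e_a).
$$
The $\gamma_S$ are orthonormal for the normalized trace, and they span
an algebra $\cA(e)$. The coefficients of an element of $\cA(e)$ are
therefore bounded by its norm. It follows that for any two states
\begin{equation}\label{norm}
\|\omega_t-\sigma_t\|_X\le\sum_{|S|\text{ even}}
|\omega(\gamma_S)-\sigma(\gamma_S)| .
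\end{equation}

A prime will always indicate an independent copy, and $\E'$ is the
expectation over the primed variables alone. The overlap of $e$ and $e'$
is
$$
w=w(e,e')=\tr PP'=\sum_{a,b}\ip{e_a}{e'_b}^2 .
$$

\begin{lem}\label{overlap}
We have $\E P\le (K/n)I$. Moreover $n\,\E'w\ll1$ for every $e$, and
$n\,\E w^2\ll\delta$.
\end{lem}

\begin{proof}
For fixed $t$, the mean of $P$ is conjugate to the diagonal matrix with
entries $\Prob(j\in X)$. This gives the first claim, and hence
$\E'w=\tr(P\,\E'P')\le Kr/n$. By Cauchy--Schwarz and \eqref{even},
$$
\E w^2\le r^2\,\E\sum_{j\in X',\,k\in X}\big(O_{t'}^TO_t\big)_{jk}^4
\le r^2\frac{K^2}{n^2}\,n\delta .\qedhere
$$
\end{proof}

\subsection{A sparse measurement}

For $|S|$ even, the operator $Q_S=i^{|S|/2}\gamma_S$ is self-adjoint and
$Q_S^2=1$. Let $Q$ denote the random operator $Q_S$, where $e$ is as
above and $S$ is uniform among the subsets of even size. Measuring $Q$
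and forgetting the outcome acts on observables by
$$
\cT Z=\tfrac12\,\E\,(Z+QZQ).
$$
This map is a contraction for the operator norm. It hardly affects short
products, whether or not they are local.

\begin{lem}\label{gentle}
Let $Z=\gamma(f_1)\cdots\gamma(f_k)$, where the $f_j$ are unit vectors
and $k\le2r$. Then $\|\cT^mZ-Z\|\ll m/n$ for all $m\ge0$.
\end{lem}

\begin{proof}
As $\cT$ is a contraction, it suffices to take $m=1$. Let $P_S\le P$ be
the projection onto the span of the $e_a$, $a\in S$. The operator $Q_S$
anticommutes with $\gamma(f)$ if $P_Sf=f$, and commutes with it if
$P_Sf=0$. Hence
$$
QZQ=\prod_{j=1}^k\big(\gamma(f_j)-2\gamma(P_Sf_j)\big).
$$
Expand the product. A term which contains exactly one factor
$\gamma(P_Sf_j)$ is linear in $P_S$, so its mean has norm at most
$2|\E P_Sf_j|\le2K/n$. A term with two or more such factors has norm
$\ll\sum_j|P_Sf_j|^2$, and the mean of this is $\ll1/n$. In both cases
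we used Lemma \ref{overlap}.
\end{proof}

For self-adjoint $Y,Z$ let
$\Cov_\omega(Y,Z)=\frac12\omega(\{Y,Z\})-\omega(Y)\omega(Z)$. We measure
the correlations between windows by
$$
\cV(\omega)=n\,\E\,\Cov_\omega(Q,Q')^2 .
$$
This can be as large as $n$. However, up to a small error, every state
is a mixture of states for which it is bounded on average. We use $\bE$
for the expectation over this mixture.

\begin{prop}\label{pin}
For every state $\omega$ and every $\eta\in(0,1]$ there is a random
state $\tilde\omega$ such that $\bE\,\cV(\tilde\omega)\ll1/\eta$ and
$$
|\bE\,\tilde\omega(Z)-\omega(Z)|\ll\eta
$$
for all $Z$ as in Lemma \ref{gentle}.
\end{prop}

\begin{proof}
We first analyse one measurement. Given a state $\phi$ and a value of
$Q'$, let $\Pi_s=(1+sQ')/2$ for $s=\pm1$. The outcome $s$ has
probability $p_s=\phi(\Pi_s)$, and it leaves the system in the state
$\phi^s=\phi(\Pi_s\,\cdot\,\Pi_s)/p_s$. We have
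$\sum_ssp_s=\phi(Q')$ and
\begin{equation}\label{outcome}
\sum_sp_s\phi^s(Z)=\tfrac12\phi(Z+Q'ZQ'),\qquad
\sum_ssp_s\phi^s(Z)=\tfrac12\phi(\{Q',Z\}).
\end{equation}
Fix also a value of $Q$, and put $\Delta=\frac12\phi(Q'QQ'-Q)$. By
\eqref{outcome}, the random variable $\phi^s(Q)$ has mean
$\phi(Q)+\Delta$, and its covariance with $s$ equals
$\Cov_\phi(Q,Q')-\Delta\,\phi(Q')$. Since the variance of $s$ is at most
one, the variance of $\phi^s(Q)$ is at least
$$
\big(\Cov_\phi(Q,Q')-\Delta\,\phi(Q')\big)^2
\ge\tfrac12\Cov_\phi(Q,Q')^2-\Delta^2 .
$$
Adding the square of the mean, we obtain
$$
\sum_sp_s\phi^s(Q)^2\ge\phi(Q)^2+2\phi(Q)\Delta
+\tfrac12\Cov_\phi(Q,Q')^2 .
$$
Note that $|\E'\Delta|=|\phi(\cT Q-Q)|\ll1/n$ by Lemma \ref{gentle}.

Now let $\omega^{(0)}=\omega$, and obtain $\omega^{(m+1)}$ from
$\omega^{(m)}$ by measuring a fresh copy of $Q'$. Put
$\Phi(\phi)=\E\,\phi(Q)^2\in[0,1]$. Averaging the last inequality gives
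$$
\bE\,\Phi(\omega^{(m+1)})\ge\bE\,\Phi(\omega^{(m)})
+\frac1{2n}\,\bE\,\cV(\omega^{(m)})-O(1/n).
$$
We sum over the $M=\lceil\eta n\rceil$ values $0\le m<\eta n$. For one
of them,
$$
\bE\,\cV(\omega^{(m)})\ll 1+n/M\ll1/\eta,
$$
and we take $\tilde\omega=\omega^{(m)}$. By \eqref{outcome} we have
$\bE\,\tilde\omega(Z)=\omega(\cT^mZ)$, so the second claim follows from
Lemma \ref{gentle}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Anticommutators}

Odd operators from orthogonal windows anticommute. We need the first
order correction for windows with a small overlap. For odd $Y\in\cA(e)$
put
$$
\partial_aY=\tfrac12\{\gamma(e_a),Y\}.
$$
This is an even element of $\cA(e)$. For $Y'\in\cA(e')$ the same symbol
refers to the system $e'$.

\begin{lem}\label{anti}
Let $Y\in\cA(e)$ and $Y'\in\cA(e')$ have norm $\ll1$. If $Y'$ is even,
then $\|[Y,Y']\|\ll\sqrt w$. If $Y$ and $Y'$ are both odd, then
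$$
\Big\|\{Y,Y'\}-2\sum_{a,b}\ip{e_a}{e'_b}\,\partial_aY\,\partial_bY'\Big\|
\ll w .
$$
\end{lem}

\begin{proof}
By linearity we may assume that
$Y=\gamma(e_{a_1})\cdots\gamma(e_{a_k})$ with distinct indices. If $Y'$
is even, then $[\gamma(e_a),Y']=[\gamma(P'e_a),Y']$ has norm
$\ll\sqrt w$, and the first claim follows from the Leibniz rule.

Let $Y'$ and $k$ be odd. Since $\gamma(e_a-P'e_a)$ anticommutes with
$Y'$, we have
$$
Z_a:=\{\gamma(e_a),Y'\}=2\sum_b\ip{e_a}{e_b'}\,\partial_bY' .
$$
This is an even element of $\cA(e')$ of norm $\ll\sqrt w$. Moving $Y'$
through the factors of $Y$ one at a time gives
$$
\{Y,Y'\}=\sum_{j=1}^k(-1)^{j-1}\gamma(e_{a_1})\cdots\gamma(e_{a_{j-1}})\,
Z_{a_j}\,\gamma(e_{a_{j+1}})\cdots\gamma(e_{a_k}).
$$
By the first claim, we may move $Z_{a_j}$ to the right end at the cost
of $O(w)$. The $j$-th term then becomes $(\partial_{a_j}Y)Z_{a_j}$.
Finally, $\partial_aY=0$ if $a$ is not one of the $a_j$.
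\end{proof}

\subsection{The defect in Wick's rule}

The next proposition is the main step of the proof.

\begin{prop}\label{defect}
Every state $\phi$ satisfies
$$
\E\,\|\phi_t-G(\phi)_t\|_X\ll\delta^{1/4}\big(1+\cV(\phi)\big)^{1/4}.
$$
\end{prop}

\begin{proof}
Fix $S\subset\{1,\dots,r\}$ of even size at least $4$, and let $a$ be
its least element. For $b\in S\setminus\{a\}$ put
$S_b=S\setminus\{a,b\}$, and define a sign $\epsilon_b$ by
$\gamma_{S\setminus\{a\}}=\epsilon_b\gamma(e_b)\gamma_{S_b}$. Consider
the odd operator
$$
B=\gamma_{S\setminus\{a\}}
-\sum_{b\in S\setminus\{a\}}\epsilon_b\,\phi(\gamma_{S_b})\,\gamma(e_b)
\in\cA(e).
$$
It has two properties. First,
\begin{equation}\label{kappa}
\kappa_S:=\phi(\gamma(e_a)B)=\phi(\gamma_S)
-\sum_b\epsilon_b\,\phi(\gamma(e_a)\gamma(e_b))\,\phi(\gamma_{S_b})
\end{equation}
is the difference between the two sides of \eqref{wick}. Second, its
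derivatives are centered:
\begin{equation}\label{centered}
\partial_bB=\epsilon_b\big(\gamma_{S_b}-\phi(\gamma_{S_b})\big)
\quad\text{for }b\in S\setminus\{a\},
\end{equation}
and $\partial_bB=0$ for all other $b$.

Choose $\theta=\theta(e)$ of modulus one with
$\theta\kappa_S=|\kappa_S|$. Denote the coordinates of $e_a$ by
$e_a(j)$, and define the deterministic odd operators
$$
Y_j=\E\big[\theta\,e_a(j)\,B\big],\qquad j=1,\dots,n .
$$
Then $\E|\kappa_S|=\sum_j\phi(\gamma_jY_j)$. Since $\gamma_j^2=1$ and
$Y_jY_j^*\ge0$, Cauchy--Schwarz gives
$$
|\phi(\gamma_jY_j)|^2\le\phi(Y_j^*Y_j)\le\phi(\{Y_j^*,Y_j\}).
$$
Therefore
\begin{equation}\label{bessel}
\begin{split}
\big(\E|\kappa_S|\big)^2&\le n\sum_j\phi(\{Y_j^*,Y_j\})\\
&=n\,\E\Big[\bar\theta\,\theta'\,\ip{e_a}{e_a'}\,\phi(\{B^*,B'\})\Big].
\end{split}
\end{equation}

We apply Lemma \ref{anti} to $B^*$ and $B'$. By \eqref{centered}, a
non-zero derivative $\partial_b(B^*)=(\partial_bB)^*$ equals
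$Q_{S_b}-\phi(Q_{S_b})$ up to a factor of modulus one, and similarly for
$B'$. The expectation of a product of two such operators differs from
the covariance by half the expectation of a commutator, which is
$O(\sqrt w)$. Hence
$$
|\phi(\{B^*,B'\})|\ll\sqrt w\sum_{b,b'}
\big|\Cov_\phi(Q_{S_b},Q'_{S_{b'}})\big|+w .
$$
As $|\ip{e_a}{e_a'}|\le\sqrt w$, the right hand side of \eqref{bessel}
is
$$
\ll n\,\E\big[w\,|\Cov_\phi(Q,Q')|\big]+n\,\E w^{3/2}.
$$
By Cauchy--Schwarz and Lemma \ref{overlap},
\begin{equation}\label{CS}
n\,\E\big[w\,|\Cov_\phi(Q,Q')|\big]\ll\sqrt{\delta\,\cV(\phi)},
\qquad n\,\E w^{3/2}\ll\sqrt\delta .
\end{equation}
This proves that $\E|\kappa_S|\ll\delta^{1/4}(1+\cV(\phi))^{1/4}$.

The states $\phi$ and $G(\phi)$ agree on $\gamma_S$ when $|S|\le2$, and
the expression \eqref{kappa} vanishes for $G(\phi)$. By induction on
$|S|$,
$$
|\phi(\gamma_S)-G(\phi)(\gamma_S)|\ll\sum_{U\subset S}|\kappa_U|,
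$$
where $U$ runs over the subsets of even size at least $4$. The
proposition now follows from \eqref{norm}.
\end{proof}

\subsection{Choice of the mixture}

Let $\tilde\omega$ be the random state given by Proposition \ref{pin},
and put $\sigma=\bE\,G(\tilde\omega)\in\cG$. By \eqref{norm}, the states
$\omega_t$ and $\bE\,\tilde\omega_t$ differ by $O(\eta)$ in every
window. Applying Proposition \ref{defect} to each $\tilde\omega$, and
then Jensen's inequality, we find
$$
\E\,\|\omega_t-\sigma_t\|_X
\ll\eta+\delta^{1/4}\big(1+\bE\,\cV(\tilde\omega)\big)^{1/4}
\ll\eta+(\delta/\eta)^{1/4}.
$$
The choice $\eta=\delta^{1/5}$ proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{deloc}]
Write $e^{-ith}(x,y)=\sum_jc_je^{-itE_j}$ with
$c_j=\psi_j(x)\overline{\psi_j(y)}$. As $T\to\infty$, only the solutions
of $E_i+E_j=E_k+E_l$ contribute to the fourth moment, and so
$$
\E\,\big|e^{-i(t-t')h}(x,y)\big|^4\longrightarrow
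2\Big(\sum_j|c_j|^2\Big)^2-\sum_j|c_j|^4 .
$$
Since $\sum_j|\psi_j(x)|^2=1$, Jensen's inequality bounds the limit by
$2\sum_j|\psi_j(x)|^2|\psi_j(y)|^4$. Summing over $x$ and $y$ in
\eqref{deltaU} gives $\limsup\delta\le\frac2N\sum_j\|\psi_j\|_4^4$.
\end{proof}

\section{Proof of Theorem \ref{torus}}\label{sec:torus}

In this section the implied constants may depend on $d$, $\varepsilon$,
$\ell$ and $R_0$. In the first two subsections we assume that
$\lambda=0$ and $\frac12\le T\le L^{1/2}$. The symbol $\E$ denotes the
uniform average over $t\in[0,T]$ and $x\in\Lambda$.

\subsection{Dispersion}

For $p$ in the dual lattice let $\|p\|=\max_j|e^{ip_j}-1|$, and put
$$
F_p(t)=\frac1N\sum_ke^{it(\varepsilon(k+p)-\varepsilon(k))},\qquad
\tilde F_p(t)=\frac1N\sum_ke^{-it(\varepsilon(p-k)+\varepsilon(k))}.
$$

\begin{lem}\label{disp}
There is $c_0=c_0(d,\varepsilon)\in(0,1)$ such that
$$
\frac1T\int_{-T}^T|F_p(t)|\,dt\ll(T\|p\|)^{-c_0}\quad(p\ne0),\qquad
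\frac1T\int_{-T}^T|\tilde F_p(t)|\,dt\ll T^{-c_0}.
$$
Moreover $\delta\ll T^{-c_0}$.
\end{lem}

\begin{proof}
Consider real trigonometric polynomials $u$ of mean zero whose
frequencies are among those of $\varepsilon$. If $\|u\|_2=1$, then at
each point some derivative of $u$ of positive order is non-zero. By
compactness, the order can be bounded above and the size of the
derivative bounded below. We use van der Corput's lemma in the form
\cite[Ch.~VIII, \S2.2]{S}: if a derivative of $u$ of order $m\ge1$ is
bounded below on the support of a smooth cutoff $\chi$, then
$\int e^{isu}\chi=O(|s|^{-1/m})$, uniformly for $u$ bounded in
$C^{m+1}$. A partition of unity, and the comparison of a Riemann sum
with its integral, give for all $u\neq0$
$$
\Big|\frac1N\sum_ke^{iu(k)}\Big|\ll\|u\|_2^{-c_0}+\frac{\|u\|_2}L .
$$

The frequencies of $\varepsilon$ generate $\Z^d$, so
$\|\varepsilon(\cdot+p)-\varepsilon\|_2\gg\|p\|$. By the second
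non-resonance condition and compactness, the distance from
$\varepsilon(p-\cdot)+\varepsilon$ to the constants is $\gg1$. As
$T/L\le1/T$, the first two bounds follow.

The propagator is the convolution with
$U_t(x)=\frac1N\sum_ke^{ik\cdot x-it\varepsilon(k)}$, and by Parseval
$$
\sum_x|U_t(x)|^4=\frac1N\sum_p|F_p(t)|^2\le\frac1N\sum_p|F_p(t)| .
$$
Since $\frac1N\sum_{p\ne0}\|p\|^{-c_0}\ll1$, inequality \eqref{deltaU}
gives $\delta\ll N^{-1}+T^{-c_0}\ll T^{-c_0}$.
\end{proof}

\subsection{Relaxation of Gaussian states}

For Gaussian initial states, the theorem reduces to a statement about
the two-point function.

\begin{lem}\label{relax}
If $\phi$ is Gaussian, then $\E\dist_{B_x}(\phi_t,\cE)\ll T^{-c_0/4}$.
\end{lem}

\begin{proof}
Fix $z\in\Lambda$, and put $M_t(x)=\phi_t(a_x^*a_{x+z})$. We have
$M_t(x)=\sum_pe^{-ip\cdot x}m_p(t)$, where
$$
m_p(t)=\frac1N\sum_k\phi(\hat a_{k+p}^*\hat a_k)\,e^{ik\cdot z}
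e^{it(\varepsilon(k+p)-\varepsilon(k))}.
$$
By duality and Schur's test, applied to the kernel $F_p(t-t')$,
$$
\frac1T\int_0^T|m_p(t)|^2dt\le\Big(\frac1T\int_{-T}^T|F_p(t)|\,dt\Big)
\frac1N\sum_k|\phi(\hat a_{k+p}^*\hat a_k)|^2 .
$$
The matrix $\phi(\hat a_{k'}^*\hat a_k)$ has norm at most one, so the
sum over $p$ of the last factor is at most one. Hence Lemma \ref{disp}
gives, for every coordinate vector $v$,
\begin{equation}\label{grad}
\E\,|M_t(x+v)-M_t(x)|^2
=\sum_p|e^{ip\cdot v}-1|^2\,\frac1T\int_0^T|m_p(t)|^2dt\ll T^{-c_0}.
\end{equation}
The same argument, with $\tilde F_p$ and the matrix
$\phi(\hat a_{k'}\hat a_k)$, shows that
\begin{equation}\label{pair}
\E\,|\phi_t(a_xa_{x+z})|^2\ll T^{-c_0}.
\end{equation}

Let $R=\lceil T^{c_0/4}\rceil\le L$ and $J=[0,R)^d\subset\Lambda$. For
given $x$ and $t$, consider the ensemble \eqref{gge} with
$$
\rho(k)=\phi_t(b_k^*b_k)\in[0,1],\qquad
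b_k=R^{-d/2}\sum_{y\in J}e^{-ik\cdot y}a_{x+y}.
$$
Its two-point function at separation $z$ is
$$
\frac1N\sum_k\rho(k)e^{ik\cdot z}
=R^{-d}\sum_{y\in J,\ y+z\in J}M_t(x+y).
$$
Suppose that $y_0$ and $y_0+z$ lie in $[0,\ell)^d$. The last sum has
$R^d(1-O(1/R))$ terms, and each $y$ is joined to $y_0$ by $O(R)$ unit
steps. By \eqref{grad}, the expression differs from $M_t(x+y_0)$ on
average by
$$
O\big(R^{-1}+RT^{-c_0/2}\big)=O(T^{-c_0/4}).
$$
Together with \eqref{pair}, this compares all two-point functions in
$B_x$. Both states are Gaussian, so the lemma follows from \eqref{wick}
and \eqref{norm}.
\end{proof}

Now let $\omega$ be any state, and let $\sigma$ be as in Theorem
\ref{main}. The distance to the convex set $\cE$ is a convex function,
so Lemma \ref{relax} also holds for $\sigma$. Since
$\delta\ll T^{-c_0}$, we obtain
\begin{equation}\label{free}
\E\dist_{B_x}(\omega_t,\cE)\ll T^{-c_0/5}.
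\end{equation}

\subsection{Adding the interaction}

Let $Z$ be an operator of norm at most one supported in $B_x$, let
$Z(t)$ be its evolution for $\lambda=0$, and put $V=\sum_yV_y$. The
$V_y$ are even and local, so $\|[V,a_y]\|\ll1$. The power series of the
propagator shows that $|U_s(y)|$ is exponentially small in $|y|$ outside
a ball of radius $O(1+s)$. Therefore
$$
\|[V,Z(s)]\|\ll\sum_y|U_s(y)|\ll(1+s)^d,
$$
and Duhamel's formula gives
\begin{equation}\label{duhamel}
\|e^{itH}Ze^{-itH}-Z(t)\|\ll|\lambda|(1+t)^{d+1}.
\end{equation}

We may assume that $T\ge1$. Put
$$
T_0=\min\big(T,\,L^{1/2},\,|\lambda|^{-1/(d+2)}\big),
$$
and divide $[0,T]$ into equal intervals of length between $T_0/2$ and
$T_0$. On each of them we compare $\omega_t$ with the free evolution of
the state at the left endpoint. Nothing is known about this state, but
\eqref{free} applies to it. By \eqref{duhamel}, the average of
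$\dist_{B_x}(\omega_t,\cE)$ over $x$ and over the interval is
$$
\ll T_0^{-c_0/5}+|\lambda|T_0^{d+1}\ll T_0^{-c_0/5}.
$$
This proves the first claim of Theorem \ref{torus}, with
$c=c_0/(5(d+2))$. For an eigenstate $\omega_t=\omega$, and we let
$T\to\infty$. \qed

\begin{proof}[Proof of Corollary \ref{frozen}]
The operator $N_g$ commutes with the free Hamiltonian, so
$$
\frac d{dt}\,\omega_t(N_g)=i\lambda\sum_x\omega_t([V_x,N_g]).
$$
Each $[V_x,N_g]$ has bounded norm and is supported in a cube of bounded
side $\ell$ around $x$. Its expectation vanishes in every state of
$\cE$, because the density matrices of these states commute with $N_g$.
We may assume that $L\ge\ell$, since otherwise $|\lambda|\ge1/\ell$ and
the claim is trivial. By Theorem \ref{torus},
$$
\frac1N|\omega_T(N_g)-\omega(N_g)|
\ll_g|\lambda|\,T\big(T^{-c}+L^{-c}+|\lambda|^c\big)
\ll|\lambda|^{c/2}.\qedhere
$$
\end{proof}

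\appendix

\section{Removing the mixture}

We return to the setting of Theorem \ref{main}. The mixture is only
needed if delocalized quadratic observables, such as the density in a
large region, fluctuate in the initial state. For a real antisymmetric
matrix $A$ put $q(A)=i\sum_{j,k}A_{jk}\gamma_j\gamma_k$, and let
$\|A\|_1$ and $\|A\|_2$ be its trace and Hilbert--Schmidt norms.

\begin{thm}
Suppose that for some $\alpha,\beta\ge0$ and all real antisymmetric $A$,
\begin{equation}\label{var}
\Cov_\omega(q(A),q(A))\le\alpha\|A\|_1^2+\beta\|A\|_2^2 .
\end{equation}
Then
$$
\E\,\|\omega_t-G(\omega)_t\|_X\ll\delta^{1/20}+(\alpha+\beta\delta)^{1/8}.
$$
\end{thm}

By Schur's test, \eqref{var} holds with $\alpha=0$ and bounded $\beta$
if the truncated four-point function is absolutely summable in two of
its indices, uniformly in the other two. No condition is imposed on
correlations of higher order.

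\begin{proof}
Let $\tilde\omega$ be as in Proposition \ref{pin} with
$\eta=\delta^{1/5}$. Put $\bar\omega=\bE\,\tilde\omega$,
$D=\Gamma_{\tilde\omega}-\Gamma_{\bar\omega}$ and
$$
v=\bE\,\E\,\|PDP\|_2^2 .
$$
The two-point functions of $\bar\omega$ and $\omega$ differ by
$O(\eta)$. By Wick's rule, the average of
$\|G(\tilde\omega)_t-G(\omega)_t\|_X$ is therefore $\ll\sqrt v+\eta$. In
view of the proof of Theorem \ref{main}, it is enough to show that
\begin{equation}\label{goal}
v^2\ll\eta+\sqrt{\alpha+\beta\delta}.
\end{equation}

Since $\|D\|_2\le2\sqrt n$, we have
$$
\E\|PDP\|_2^2=\tr\big(D^T\,\E[PDP]\big)\le2\sqrt n\,\|\E[PDP]\|_2 .
$$
Squaring and averaging gives
$$
v^2\le4n\,\E\sum_{a,b,a',b'}\ip{e_a}{e'_{a'}}\ip{e_b}{e'_{b'}}\;
\bE\big[\ip{e_a}{De_b}\ip{e'_{a'}}{De'_{b'}}\big].
$$
Only terms with $a\ne b$ and $a'\ne b'$ contribute. With $S=\{a,b\}$ and
$S'=\{a',b'\}$, the last factor equals, up to sign,
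$$
\Cov_{\bar\omega}(Q_S,Q'_{S'})-\bE\,\Cov_{\tilde\omega}(Q_S,Q'_{S'}).
$$
In the first term we may replace $\bar\omega$ by $\omega$ at the cost of
$O(\eta)$. The second term is controlled by \eqref{CS}. Using Lemma
\ref{overlap}, we get
$$
v^2\ll\eta+\sqrt{\delta/\eta}
+n\sum_{|S|=|S'|=2}\E\big[w\,|\Cov_\omega(Q_S,Q'_{S'})|\big].
$$

Fix $S$, $S'$ and $e$, and let $s(e')$ be the sign of the last
covariance. Then $n\,\E'[w\,s\,Q'_{S'}]=q(A)$, where
$$
A=\frac n2\,\E'\Big[w\,s\,\big(e'_{a'}(e'_{b'})^T-e'_{b'}(e'_{a'})^T\big)\Big],
\qquad a'<b'.
$$
By Lemma \ref{overlap}, $\|A\|_1\ll1$. With a third independent copy
$e''$, we also have
$$
\|A\|_2^2\ll n^2\,\E'\E''\big[w(e,e')\,w(e,e'')\,w(e',e'')\big]
\ll n\,\E'w^2 .
$$
Here we bounded the product of the first two factors by the sum of their
squares, and applied Lemma \ref{overlap} to the third. Now
$$
n\,\E'\big[w\,|\Cov_\omega(Q_S,Q'_{S'})|\big]=\Cov_\omega(Q_S,q(A))
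\ll\big(\alpha+\beta n\,\E'w^2\big)^{1/2}
$$
by Cauchy--Schwarz and \eqref{var}. The average of this over $e$ is
$\ll\sqrt{\alpha+\beta\delta}$. As $\sqrt{\delta/\eta}\le\eta$, this
proves \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} H. Araki, \emph{On quasifree states of CAR and Bogoliubov
automorphisms}, Publ. Res. Inst. Math. Sci. 6 (1970/71), 385--442.

\bibitem{BRS} B. Barak, P. Raghavendra and D. Steurer, \emph{Rounding
semidefinite programming hierarchies via global correlation},
Proceedings of FOCS 2011.

\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow, \emph{Product-state
approximations to quantum states}, Comm. Math. Phys. 342 (2016), 47--80.

\bibitem{CCR} A. C. Cassidy, C. W. Clark and M. Rigol, \emph{Generalized
thermalization in an integrable lattice system}, Phys. Rev. Lett. 106
(2011), 140405.

\bibitem{C} M. R. Christiansen, \emph{Hilbert--Schmidt estimates for
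fermionic 2-body operators}, Comm. Math. Phys. 405 (2024).

\bibitem{ESY} L. Erd\H{o}s, M. Salmhofer and H.-T. Yau, \emph{On the
quantum Boltzmann equation}, J. Stat. Phys. 116 (2004), 367--380.

\bibitem{GEF} M. Gluza, J. Eisert and T. Farrelly, \emph{Equilibration
towards generalized Gibbs ensembles in non-interacting theories},
SciPost Phys. 7 (2019), 038.

\bibitem{GKFGE} M. Gluza, C. Krumnow, M. Friesdorf, C. Gogolin and
J. Eisert, \emph{Equilibration via Gaussification in fermionic lattice
systems}, Phys. Rev. Lett. 117 (2016), 190602.

\bibitem{HKK} R. Haag, R. V. Kadison and D. Kastler, \emph{Asymptotic
orbits in a free Fermi gas}, Comm. Math. Phys. 33 (1973), 1--22.

\bibitem{HO} M. B. Hastings and R. O'Donnell, \emph{Optimizing strongly
interacting fermionic Hamiltonians}, Proceedings of STOC 2022.

\bibitem{IM} T. Ishii and T. Mori, \emph{Strong eigenstate
thermalization within a generalized shell in noninteracting integrable
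systems}, Phys. Rev. E 100 (2019), 012139.

\bibitem{KZE} C. Krumnow, Z. Zimbor\'as and J. Eisert, \emph{A fermionic
de Finetti theorem}, J. Math. Phys. 58 (2017), 122204.

\bibitem{LR} O. E. Lanford III and D. W. Robinson, \emph{Approach to
equilibrium of free quantum systems}, Comm. Math. Phys. 24 (1972),
193--210.

\bibitem{M} A. Montanari, \emph{Estimating random variables from random
sparse observations}, Eur. Trans. Telecommun. 19 (2008), 385--403.

\bibitem{MS} C. Murthy and M. Srednicki, \emph{Relaxation to Gaussian
and generalized Gibbs states in systems of particles with quadratic
Hamiltonians}, Phys. Rev. E 100 (2019), 012146.

\bibitem{RDYO} M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii,
\emph{Relaxation in a completely integrable many-body quantum system},
Phys. Rev. Lett. 98 (2007), 050405.

\bibitem{RSTTV} B. Roos, S. Sugimoto, S. Teufel, R. Tumulka and
C. Vogel, \emph{Macroscopic thermalization for highly degenerate
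Hamiltonians after slight perturbation}, arXiv:2408.15832.

\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press,
1993.

\end{thebibliography}

\end{document}
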